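\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{{\cal F}}
\newcommand{\X}{{\cal X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title{On the best constants in weak type $(p,p)$ inequalities for a maximal conjugate function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $N$ be a positive integer and let $P$ be the Haar probability measure on $\T^N$. Our functions take values in a separable real Hilbert space $\X\ne\{0\}$; complex-valued functions correspond to $\X=\R^2$. For $1\le p<\infty$ put
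$$\|f\|_p^*=\sup_{\lambda>0}\lambda\,P(|f|>\lambda)^{1/p}.$$
We write $\D$ for the open unit disc and $\widetilde f$ for the conjugate of a function $f$ on $\T$.

Let $\cF_n$ be the $\sigma$-algebra generated by the coordinates $\theta_1,\dots,\theta_n$. Set $d_0f=\int f\,dP$ and $d_jf=\E(f|\cF_j)-\E(f|\cF_{j-1})$, and let $H_j$ be conjugation in the variable $\theta_j$. The conjugate function on $\T^N$ and its maximal function are
$$Hf=\sum_{j=1}^NH_jd_jf,\qquad
Mf=\max_{1\le n\le N}\Big|\sum_{j=1}^nH_jd_jf\Big|.$$
Asmar and Montgomery-Smith \cite{am} proved that $\|Mf\|_1^*\le A\|f\|_1$, with an unspecified constant $A$ that does not depend on $N$. We determine the best constant in this inequality and in its analogue for every finite $p$. The range $p>2$ was open even for $N=1$ and real $f$.

For $1\le p\le2$, let
\begin{equation}\label{K1}
K_p=\Big(\int_0^\infty\frac{x^p\,dx}{\cosh(\pi x/2)}\Big)^{-1/p}.
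\end{equation}
Thus $K_1=1.3468\ldots$ is Davis's constant. For $p>2$, put
$$q=p-1,\qquad \alpha=\frac{\pi}{2q},$$
and consider the arc
\begin{equation}\label{arc}
\theta\mapsto\Big(\cot\alpha+i-i(\cos q\theta)^{1/q}e^{i\theta}\Big)^{q},
\qquad 0\le\theta\le\alpha,
\end{equation}
with the principal branch of the power. It runs through the first quadrant from the real axis to the imaginary axis. Reflecting it in both axes gives a Jordan curve $J_p$. With $\capa$ denoting logarithmic capacity, let
\begin{equation}\label{K2}
K_p=\Big(\frac4\pi\capa J_p\Big)^{1/p}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $1\le p<\infty$. For every real-valued $f\in L^p(\T^N)$,
\begin{equation}\label{ineq}
\|Mf\|_p^*\le K_p\|f\|_p,
\end{equation}
and for each $N$ the constant $K_p$ is best possible. If $1\le p\le2$, then (\ref{ineq}) also holds for all $f\in L^p(\T^N;\X)$.
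\end{theorem}

The last assertion fails for every $p>2$. To describe what replaces it, define for $c>0$
\begin{equation}\label{Psi}
\Psi_c(s+it)=\min\Big\{|s|^p,\ \big(s^2+(1-t^2)_+\big)^{p/2}-c\Big\}.
\end{equation}

\begin{theorem}\label{vector}
Let $p>2$ and $\dim\X\ge2$. The best constant $L_p$ in the inequality $\|Mf\|_p^*\le L_p\|f\|_p$, $f\in L^p(\T^N;\X)$, depends neither on $N$ nor on $\X$. The number $L_p^{-p}$ is the largest $c$ for which $\Psi_c$ has a subharmonic minorant on $\C$ vanishing at $0$. Moreover,
$$K_p<L_p\le\sqrt{1+K_p^2}.$$
\end{theorem}

The function that proves Theorem \ref{main} also solves Problem 1 of Ba\~nuelos's survey \cite{ban}.

\begin{corollary}\label{mart}
Let $p>2$. Let $X$ and $Y$ be real right-continuous martingales such that $Y_0=0$, $[X,Y]=0$, and $[X]-[Y]$ is nondecreasing. Then
$$\big\|\sup_{\tau\ge0}|Y_\tau|\big\|_p^*\le K_p\sup_{\tau\ge0}\|X_\tau\|_p .$$
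The constant is best possible, even with $|Y_\infty|$ in place of the supremum on the left.
\end{corollary}

Theorem \ref{main} is proved in Section 2. Its main ingredient is the exact solution of a free boundary problem: after a change of variable, the unknown boundary becomes a known curve. Sections 3 and 4 contain the other two proofs. We first relate the results to earlier work.

\begin{remarks}{\rm
(a) For real functions on $\T$, the constant (\ref{K1}) is due to Davis \cite{dav} when $p=1$ and to Janakiraman \cite{jan} when $1<p\le2$. The martingale versions are in \cite{bw,jan}. Ba\~nuelos, Hormozi and Volberg \cite{bhv1,bhv2} recently obtained the same constants for the Riesz transforms of real functions, again for $1\le p\le2$. As we recall it, Os\c ekowski's paper \cite{ose}, which we could not consult, contains the Hilbert space valued case on $\T$ in this range. We therefore claim no novelty for the values (\ref{K1}). The new results are those for $p>2$.

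(b) For $p>2$, Suh \cite{suh} found the best constant for differentially subordinate martingales without orthogonality. Ga\l\c azka and Os\c ekowski \cite{go} found the best constants in $\int_E|\widetilde f|\,dP\le C\|f\|_pP(E)^{1-1/r}$, $1<r<p$, which is a different extremal problem.

(c) Proving sharp inequalities by means of special subharmonic functions is a standard method; see \cite{ban}. The function in Step 3 below is that of Davis and Janakiraman. Composition with the square root of a quadratic form is a device of Hollenbeck and Verbitsky \cite{hv}. The change of variable in Step 4 is a variant of the classical hodograph method.

(d) The curve $J_p$ surrounds $0$ and lies between the circles about $0$ of radii $\cot^q\alpha$ and $(\cot^2\alpha+3)^{q/2}$. Hence
$$K_p^p\sim\frac4\pi\Big(\frac{2(p-1)}{\pi}\Big)^{p-1}\qquad(p\to\infty).$$
If we put $p=2$ in (\ref{arc}), the curve becomes two tangent circles of diameter $1$. Their capacity is $\pi/4$, so (\ref{K2}) agrees with the value $K_2=1$ given by (\ref{K1}).

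(e) We have not found a formula like (\ref{K2}) for $L_p$. Theorem \ref{vector} characterizes it by an obstacle problem in the plane and locates it within $O(1/p)$.
}\end{remarks}

\section{Proof of Theorem \ref{main}}

We begin with the plan of the proof. Call a function $V$ on $\C$ {\em admissible} if it is subharmonic, $V(-w)=V(w)$, and $V\ge0$ on $\R$. The inequality to aim for is
\begin{equation}\label{Hineq}
c\,P(|Hf|\ge1)\le\|f\|_p^p
\end{equation}
for trigonometric polynomials $f$, and for real $f$ the relevant bound on $V$ is
\begin{equation}\label{realobs}
V(s+it)\le|s|^p-c\,\one_{\{|t|\ge1\}}.
\end{equation}
There are five steps.

\medskip\noindent
Step 1: (\ref{Hineq}) implies $\|Mf\|_p^*\le c^{-1/p}\|f\|_p$ for all $f\in L^p$.\\
Step 2: an admissible $V$ satisfying (\ref{realobs}) gives (\ref{Hineq}) for real $f$, and an admissible $V\le\Psi_c$ gives (\ref{Hineq}) for every $\X$.\\
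Step 3: the theorem holds for $1\le p\le2$.\\
Step 4: for $p>2$ there is an admissible $V$ satisfying (\ref{realobs}) with $c=K_p^{-p}$.\\
Step 5: for $p>2$ the constant $K_p$ cannot be lowered.

\medskip\noindent
If $f$ depends only on $\theta_1$, then $Mf=|\widetilde f|$. So lower bounds need only be proved on $\T$.

\medskip\noindent{\bf Proof of Step 1.}
By Kolmogorov's theorem, in its Hilbert space valued form, $H$ is continuous from $L^p$ into convergence in measure. Approximation by polynomials therefore gives $cP(|Hf|>1)\le\|f\|_p^p$ for all $f\in L^p$.

Let $\nu$ be the first $n$ with $|\sum_{j\le n}H_jd_jf|>1$, and let $\nu=N$ if there is none. Put
$$f^\nu=\E(f|\cF_\nu)=\sum_{j=0}^N\one_{\{\nu\ge j\}}d_jf.$$
The factor $\one_{\{\nu\ge j\}}$ depends only on $\theta_1,\dots,\theta_{j-1}$, so it commutes with $d_j$ and $H_j$. Hence $Hf^\nu=\sum_{j\le\nu}H_jd_jf$, and
$$cP(Mf>1)=cP(|Hf^\nu|>1)\le\|f^\nu\|_p^p\le\|f\|_p^p.$$
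Homogeneity completes the step.

\medskip\noindent{\bf Proof of Step 2.}
A polynomial $f$ takes values in a finite-dimensional subspace, which we identify with $\R^d$. Write $f+iHf=(g_1,\dots,g_d)$, let $Q=\sum g_l^2$, and let $s+it$ be either square root of $Q$.

Since $V$ is even, $V(\sqrt w)$ is well defined. It is subharmonic away from $0$. It is also subharmonic at $0$, because its mean over $|w|=r$ is the mean of $V$ over $|w|=\sqrt r$. When $\theta_1,\dots,\theta_{n-1}$ are fixed, $\E(g_l|\cF_n)$ is a polynomial in $e^{i\theta_n}$ with constant term $\E(g_l|\cF_{n-1})$. Integrating in $\theta_N,\dots,\theta_1$ in turn, and using the sub-mean value property each time, we obtain
\begin{equation}\label{submean}
\int V(s+it)\,dP\ge V(|d_0f|)\ge0.
\end{equation}
If $d=1$, then $s+it=\pm(f+iHf)$, and (\ref{realobs}) gives (\ref{Hineq}). In general,
$$s^2-t^2=\Re Q=|f|^2-|Hf|^2,\qquad s^2+t^2=|Q|\le|f|^2+|Hf|^2.$$
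Thus $|f|^2\ge s^2$ everywhere, and $|f|^2\ge s^2+(1-t^2)_+$ where $|Hf|\ge1$. This gives $\Psi_c(s+it)\le|f|^p-c\one_{\{|Hf|\ge1\}}$, and (\ref{Hineq}) follows from (\ref{submean}).

\medskip\noindent{\bf Proof of Step 3.}
Let $W(s+it)$ equal $|s|^p$ for $|t|\ge1$, and let it be the Poisson integral of $|s|^p$ in the strip $|t|<1$. In the strip, $W(s+it)=\E|s+Z_t|^p$ for a symmetric random variable $Z_t$. We have $\E Z_t^2=1-t^2$, because $s^2-t^2$ is harmonic. The density of $Z_0$ is $1/(2\cosh(\pi x/2))$, so $c=W(0)$ equals $K_p^{-p}$.

By Jensen's inequality $W\ge|s|^p$, and so $W$ is subharmonic on $\C$. It is even in each variable and convex in $s$. Being harmonic in the strip, it is concave in $t$ there. Thus $W(it)\le c\le W(s)$, and $V=W-c$ is admissible. For $|t|<1$, symmetry and the concavity of $r^{p/2}$ give
$$W(s+it)\le\E(s^2+Z_t^2)^{p/2}\le\min\big\{|s|^p+W(it),\ (s^2+1-t^2)^{p/2}\big\}.$$
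Hence $V\le\Psi_c$, and Steps 1 and 2 yield (\ref{ineq}) for every $\X$. The function $f=\frac2\pi\log|\cot(\theta/2)|$ has $|\widetilde f|=1$ a.e.\ and $\|f\|_p^p=c$, so the constant is best possible.

\medskip\noindent{\bf Proof of Step 4.}
From now on $p>2$. The following motivation is not used in the proof. We look for a function $U(z)$, $z=x+iy$, that is harmonic between the real axis and a free boundary. On the axis $|x|^p-U$ should be constant, and on the free boundary $U$ should agree with $|x|^p$ to first order. Write $U_x-iU_y=p\psi^q$ for $x>0$. Then $w=z/\psi$ satisfies $\Re w^{-q}=1$ on the axis and $\Re w=1$ on the free boundary. So the region is known in the variable $w$, and we start from there.

Note that $p\alpha=\pi/2+\alpha<\pi$. Let $D$ be the domain in the upper half-plane bounded by
\begin{gather*}
\Gamma_0=\{(\cos q\theta)^{1/q}e^{i\theta}:0\le\theta\le\alpha\},\\
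\Gamma_1=\{1+i\tau:\tau\ge0\},\qquad\Gamma_2=\{re^{ip\alpha}:r\ge0\}.
\end{gather*}
On $\Gamma_0\setminus\{0\}$ we have $w^{-q}=1-i\sigma$, where $\sigma=\tan q\theta$. Let
$$\Sigma=\{\zeta=\xi+i\eta:\ \xi>0,\ 0<\eta<1\},$$
and let $\varphi:\Sigma\to D$ be the conformal map with $\varphi(0)=0$, $\varphi(\infty)=1$ and $\varphi(i)=\infty$. It takes the bottom, top and left sides of $\Sigma$ to $\Gamma_0$, $\Gamma_1$ and $\Gamma_2$ respectively. It extends analytically across the three open sides, with $\varphi'\ne0$. We need its behavior at the vertices. Put $T(w)=(\cot\alpha+i(1-w))^q$.

\begin{lemma}\label{corners}
{\rm(i)} $\varphi'(\zeta)\sim-2i/(p\zeta^2)$ as $\zeta\to\infty$ in $\overline\Sigma$.\\
{\rm(ii)} $\varphi'$ has a finite nonzero limit at $0$.\\
{\rm(iii)} $T\circ\varphi$ extends meromorphically near $i$, where it has a simple pole with residue $b=\frac4\pi\capa J_p$.
\end{lemma}
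{\bf Proof.} (i) Let $F=i/(\varphi-1)$. It is real on the top side and tends to $\infty$ with $\zeta$. Near $1$, the points of $D$ satisfy $0<1-\Re w\le C(\Im w)^2$, so $\Im F$ is bounded for large $\xi$. The function
$$\kappa(\mu)=\frac{i}{(1-iq/\mu)^{-1/q}-1}=\mu-\frac{ip}2+O(1/\mu)$$
is conformal near $\infty$, and $F=\kappa(q/\sigma)$ far out on the bottom side. Hence $F_1=\kappa^{-1}\circ F$ is real there, and $F_1=F+ip/2+o(1)$.

The harmonic functions $\Im F+\frac p2(1-\eta)$ and $\Im F_1-\frac p2\eta$ are bounded for large $\xi$, and their boundary values tend to $0$ as $\xi\to\infty$. So both tend to $0$ uniformly in $\eta$. The first vanishes on the top side and the second on the bottom side. By reflection and interior gradient estimates, $F'\to p/2$ uniformly for $\frac12\le\eta\le1$, and $F_1'\to p/2$ uniformly for $0\le\eta\le\frac12$. Since $\kappa'\to1$, we get $F'\to p/2$ and $F\sim p\zeta/2$ in $\overline\Sigma$. Finally, $\varphi'=-iF'/F^2$.

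(ii) Near $0$, the arc $\Gamma_0$ is parametrized by $r\exp\big(i\alpha-\frac iq\arcsin r^q\big)$, $r\ge0$. This is a $C^2$ arc, and it meets $\Gamma_2$ at a right angle. We use \cite[Theorem 3.9]{pom}: if a conformal map $k$ of $\D$ sends $e\in\T$ to a Dini-smooth corner of opening $\pi a$, $0<a\le2$, then $k'(w)/(w-e)^{a-1}$ has a finite nonzero limit at $e$. Applying this with $a=1/2$ to both $\Sigma$ and $D$ gives (ii).

(iii) The map $w\mapsto\cot\alpha+i(1-w)$ sends $D$ into the sector $0<\arg w<\alpha$. It sends $\Gamma_1$ into the lower edge of the sector, $\Gamma_2$ into the upper edge, and the rest of $\Gamma_0$ into the interior. So $T\circ\varphi$ maps $\Sigma$ conformally onto the unbounded part of the first quadrant cut off by $T(\Gamma_0)$, which is the arc (\ref{arc}).

Reflect across the top and left sides. We obtain a conformal map of the strip $0<\eta<2$ onto the exterior of $J_p$ in the sphere, with a simple pole at $i$ of residue $b>0$. The function $\coth(\pi(\zeta-i)/4)$ maps the same strip onto the exterior of $\overline\D$, with residue $4/\pi$. Therefore $\capa J_p=\pi b/4$. \hfill$\Box$

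\medskip
Now define analytic functions on $\Sigma$, and a constant $h$, by
\begin{equation}\label{defz}
\psi=(-i/\varphi')^{1/p},\qquad z=\varphi\psi,\qquad h=(qb)^{1/p}.
\end{equation}
We choose the branch with $\arg\psi\to0$ at $\infty$, and we put $\arg z=\arg\varphi+\arg\psi$. By Lemma \ref{corners},
\begin{equation}\label{asym}
\psi^p\sim\tfrac p2\zeta^2\quad(\zeta\to\infty),\qquad
\psi^p\sim q\,b^{-1/q}(\zeta-i)^{p/q}\quad(\zeta\to i).
\end{equation}
Thus $\psi$ is continuous on $\overline\Sigma$ and vanishes only at $i$, and $\arg\psi$ is bounded. Since $|\varphi|^q\sim b/|\zeta-i|$, we also have $|z|\to h$ as $\zeta\to i$.

\begin{lemma}\label{map}
In $\Sigma$ we have
\begin{equation}\label{args}
-\alpha<\arg\psi<0,\quad 0<\arg z<\frac\pi2,\quad
\Im\frac{z'}z<0<\Im\frac{\psi'}\psi.
\end{equation}
The image under $z$ of the open top side is a regular analytic arc $\gamma$ from $ih$ to $\infty$, which meets each ray from $0$ in the open first quadrant exactly once. The function $z$ maps $\Sigma$ conformally onto the part $\Omega$ of the quadrant between $0$ and $\gamma$. It takes the bottom side to $[0,\infty)$ and the left side to $[0,ih]$.
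\end{lemma}
{\bf Proof.} We compute the arguments on the three sides.

On the top side, $\varphi=1+i\tau$ with $\tau'<0$, so $\psi^p=-1/\tau'>0$. By continuity and the choice of branch, $\arg\psi=0$. Hence $\arg z=\arctan\tau$ decreases from $\pi/2$ to $0$, with nonzero derivative.

On the bottom side, $\varphi^{-q}=1-i\sigma$ with $\sigma'<0$. Differentiating gives $z^p=-q/\sigma'>0$. Hence $\arg z=0$, and $\arg\psi=-\arg\varphi$ increases from $-\alpha$ to $0$.

On the left side, $\arg\varphi'$ is constant. Continuity at $0$ gives $\arg\psi=-\alpha$, and so $\arg z=\pi/2$.

The first two assertions of (\ref{args}) now follow from the maximum principle for bounded harmonic functions. The boundary values of $\arg z$ are continuous at $i$, so $z$ is continuous on $\overline\Sigma$ with $z(i)=ih$. Also $z(0)=0$ and $z(\infty)=\infty$.

For $\delta>0$, the bounded harmonic function $\arg z(\zeta+\delta)-\arg z(\zeta)$ is nonpositive on all three sides, and hence in $\Sigma$. So $\Im(z'/z)=\partial_\xi\arg z\le0$. The inequality is strict, because this harmonic function is not identically zero. The same argument gives $\Im(\psi'/\psi)>0$.

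The mean of $z'/z$ over any segment in $\Sigma$ is thus nonzero. As $\Sigma$ is convex, $\log z$ is injective, and therefore so is $z$. The part of the boundary of $z(\Sigma)$ in the open quadrant is $\gamma$. Hence $z(\Sigma)$ is one of the two components into which $\gamma$ divides the quadrant, namely the one adjacent to $0$. This is a Jordan domain in the sphere, so $z$ is a homeomorphism of the closures. \hfill$\Box$

\medskip
We use $z=x+iy$ as a coordinate on $\overline\Omega$, and define there
\begin{equation}\label{defU}
U=\Re(z\psi^q)-q(1-\eta),\qquad u=x^p-U.
\end{equation}
Put $u=0$ on the rest of the closed first quadrant. Extend $u$ to be even in $x$, and put $u=q$ for $y<0$. Finally, let $U=|x|^p-u$ on all of $\C$.

\begin{lemma}\label{Ulemma}
The function $U$ is continuous and subharmonic on $\C$, it is $C^1$ on $\{y\ge0\}$, and $U_y(0)>0$. Moreover $0\le u\le q$, with $u=q$ for $y\le0$ and $u=0$ for $y\ge h$.
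\end{lemma}
{\bf Proof.} In $\Omega$, $U$ is the real part of $\Phi=\varphi\psi^p-iq(\zeta-i)$. Since $\varphi'\psi^p=-i$,
$$\Phi'=p\varphi'\psi^p+p\varphi\psi^q\psi'=p\psi^qz'.$$
Hence
\begin{equation}\label{grad}
U_x-iU_y=p\psi^q\qquad\mbox{in }\Omega.
\end{equation}
We read off the boundary values.
\begin{itemize}
\item On $\gamma\cup\{ih\}$ we have $\eta=1$ and $\psi=x$. So $u=0$ and $\nabla u=0$.
\item On $[0,\infty)$ we have $\eta=0$ and $\Re\psi^q=x^q$. So $u=q$ and $u_x=0$.
\item On $[0,ih]$ we have $\Re\psi^q=0$. So $u_x=0$.
\end{itemize}
It follows that $U$ is continuous on $\C$ and $C^1$ on $\{y\ge0\}$. Also $U_y(0)=p|\psi(0)|^q>0$.

By (\ref{args}) and (\ref{grad}), $u_y<0$ in $\Omega$. The function $u_x=px^q-p\Re\psi^q$ is subharmonic in $\Omega$, because $q>1$, and it vanishes on $\partial\Omega$. As a function on $\Sigma$ it has polynomial growth, by (\ref{asym}). The Phragm\'en--Lindel\"of theorem for a half-strip gives $u_x\le0$.

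So in the first quadrant $u$ is nonincreasing in each variable, and hence along rays from $0$. Every such ray in the open quadrant leaves $\Omega$. Therefore $0\le u\le u(0)=q$. For $y\ge h$ we get $0\le u(x+iy)\le u(iy)=0$.

In the upper half-plane, $U$ is $C^1$, and it is subharmonic off $\gamma$, the mirror image of $\gamma$, and the imaginary axis. By Green's formula it is subharmonic across these arcs. The point $ih$ is removable, since $U$ is continuous. For $y\le0$, $U$ equals the subharmonic function $|x|^p-q$, which is a minorant of $U$ on all of $\C$. So the sub-mean value inequality holds at these points too. \hfill$\Box$

\medskip
To finish Step 4, let
\begin{equation}\label{defV}
V(s+it)=h^{-p}\,U\big(hs+ih(1-|t|)\big).
\end{equation}
This function is subharmonic for $t\ne0$. It is $C^1$ near the real axis, because $\nabla u=0$ on $y=h$. Hence it is subharmonic on $\C$. It is even, and $V(s)=|s|^p$ on $\R$. By Lemma \ref{Ulemma}, it satisfies (\ref{realobs}) with $c=q/h^p=1/b=K_p^{-p}$.

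\medskip\noindent{\bf Proof of Step 5.}
By reflection across the left side, $z$ extends to the strip $S=\{0<\eta<1\}$. Since $U_x=0$ on $[0,ih]$, the function $U\circ z$ is harmonic in $S$. Both $z$ and $U\circ z$ are continuous on $\overline S$ and have polynomial growth.

For $0<\eps<1$, let $k:\D\to S$ be conformal with $k(0)=i(1-\eps)$, and let $G=z\circ k$. The function $k$ belongs to every Hardy space $H^r$, $r<\infty$. Hence so does $G$, and the harmonic function $U\circ G$ is the Poisson integral of its boundary values. We have $G(0)=iy_\eps$, where $0<y_\eps<h$ and $y_\eps\to h$ as $\eps\to0$.

Let $f=\Re G$ on $\T$, so that $\widetilde f=\Im G-y_\eps$. The set $E\subset\T$ that $k$ sends to the line $\eta=0$ has measure $\eps$. On $E$ we have $\widetilde f=-y_\eps$. Also $U(G)=|f|^p-q\one_E$ a.e., so
$$\|f\|_p^p-q\eps=U(iy_\eps)=-u(iy_\eps)\le0.$$
Consequently
$$(\|\widetilde f\|_p^*)^p\ge y_\eps^p\,\eps\ge\frac{y_\eps^p}{q}\|f\|_p^p.$$
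Since $y_\eps^p/q\to b=K_p^p$, Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{vector}}

Fix $p>2$, $N$ and $\X$, and let $L$ be the best constant. The proof rests on a converse to the relations between $(s,t)$ and $(|f|,|Hf|)$ found in Step 2.

\begin{lemma}\label{lift}
Let $g=s+it\in H^p(\D)$, with $g(0)=0$ and $g\not\equiv0$. Let $\rho\ge0$ be a bounded measurable function on $\T$. Then there is $f\in L^p(\T;\R^2)$ such that
$$|f|^2=s^2+\rho^2,\qquad|\widetilde f|^2=t^2+\rho^2\qquad\mbox{a.e.}$$
\end{lemma}
{\bf Proof.} Define $R\ge1$ on $\T$ by $R-1/R=2\rho/|g|$. Then $R\le1+2\rho/|g|$, so $\log R$ is integrable. Let $O$ be an outer function with $|O|=R$ on $\T$, and put
$$g_1=\frac g2\Big(O+\frac1O\Big),\qquad g_2=\frac g{2i}\Big(O-\frac1O\Big).$$
Then $g_1^2+g_2^2=g^2$, and $|g_1|^2+|g_2|^2=|g|^2+2\rho^2$ on $\T$. The functions $g_1,g_2$ are in the Smirnov class and have boundary values in $L^p$. So they belong to $H^p$, and they vanish at $0$. For $f=(\Re g_1,\Re g_2)$ we obtain
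$$|f|^2-|\widetilde f|^2=s^2-t^2,\qquad|f|^2+|\widetilde f|^2=s^2+t^2+2\rho^2,$$
which proves the lemma. \hfill$\Box$

\medskip\noindent{\bf A minorant gives an inequality.}
Suppose that $V_0\le\Psi_c$ is subharmonic and $V_0(0)=0$. We claim that $L\le c^{-1/p}$. Let $V_1(s+it)$ be the largest of the four values $V_0(\pm s\pm it)$, and let
$$V_2(s+it)=\max_{|s'|\le|s|}V_1(s'+it).$$
This function is upper semicontinuous and even in each variable. Fix a point $s+it$ with $s\ge0$, and choose $s'\in[0,s]$ where the maximum is attained. Near this point, $V_2(w)\ge V_1(w-s+s')$, with equality at the point itself. So $V_2$ is subharmonic. Also $V_2\ge V_0(0)=0$ on $\R$, and $V_2\le\Psi_c$ because $\Psi_c$ is even in each variable and nondecreasing in $|s|$. Steps 1 and 2 now prove the claim.

\medskip\noindent{\bf The upper bound.}
Let $a=K_p/\sqrt{1+K_p^2}$ and $c=a^pK_p^{-p}=(1-a^2)^{p/2}$. With $V$ as in (\ref{defV}), the function $a^pV(w/a)$ vanishes at $0$ and is at most $|s|^p-c\one_{\{|t|\ge a\}}$. This bound does not exceed $\Psi_c$, because for $|t|<a$ we have $(s^2+1-t^2)^{p/2}\ge|s|^p+c$. Hence $L\le\sqrt{1+K_p^2}$.

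\medskip\noindent{\bf An inequality gives a minorant.}
Let $c=L^{-p}$. The example $f=(\cos\theta,\sin\theta)$ shows that $c\le1$, so $\Psi_c(0)=0$. Let $g=s+it\not\equiv0$ be analytic near $\overline\D$, with $g(0)=0$. Put
$$E=\{\Psi_c(g)<|s|^p\}\subset\T,\qquad\rho^2=(1-t^2)_+\one_E,$$
and take $f$ from Lemma \ref{lift}. Then $|\widetilde f|\ge1$ on $E$, and so
$$\int_\T\Psi_c(g)\,dP=\|f\|_p^p-cP(E)\ge0.$$
Poletsky's theorem \cite{pol} says that if $\Psi$ is upper semicontinuous on $\C$, then
$$w\mapsto\inf\Big\{\int_\T\Psi(g)\,dP:\ g\mbox{ analytic near }\overline\D,\ g(0)=w\Big\}$$
is a subharmonic minorant of $\Psi$, or is identically $-\infty$. For $\Psi=\Psi_c$, we have just shown that this function vanishes at $0$.

Thus $L^{-p}$ is the largest $c$ described in the theorem. In particular $L=L_p$ depends only on $p$.

\medskip\noindent{\bf The strict inequality.}
We modify the example of Step 5 near the origin. Since $U_y(0)>0$ and $p>2$, there is $a>0$ such that
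\begin{equation}\label{gain}
(x^2+2hy)^{p/2}\le|x|^p+ay\le U(x+iy)+q-ay
\end{equation}
for all sufficiently small $x+iy$ with $y\ge0$. Fix $\delta\in(0,\frac12)$ so small that (\ref{gain}) holds on the image under $z$ of the semicircle $C=S\cap\{|\zeta|=\delta\}$. Let $S'=S\setminus\{|\zeta|\le\delta\}$.

For $0<\eps<\frac12$, let $k:\D\to S'$ be conformal with $k(0)=i(1-\eps)$. Write $G=z\circ k=x+iy$, so that $G(0)=iy_\eps$ as before. Let $E\subset\T$ be the set that $k$ sends to $C$ or to the line $\eta=0$, and let $E_0$ be the part sent to $C$. Apply Lemma \ref{lift} with
$$g=G-iy_\eps,\qquad\rho^2=\big(y_\eps^2-(y-y_\eps)^2\big)_+\one_{E_0}\le2hy\,\one_{E_0}.$$
The resulting $f$ satisfies $|\widetilde f|\ge y_\eps$ on $E$. By (\ref{gain}),
$$|f|^p\le U(G)+q\one_E-ay\one_{E_0}.$$
Since $\int U(G)\,dP=U(iy_\eps)\le0$, it follows that
$$y_\eps^pP(E)\le L_p^p\|f\|_p^p\le L_p^p\Big(qP(E)-a\int_{E_0}y\,dP\Big).$$
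The quantities $P(E)$ and $\int_{E_0}y\,dP$ are the values at $i(1-\eps)$ of two fixed positive harmonic functions on $S'$, both of which vanish on the line $\eta=1$. By reflection and Hopf's lemma, the ratio of the second to the first has a limit $\ell>0$ as $\eps\to0$. Hence $h^p\le L_p^p(q-a\ell)$, and so $L_p^p>h^p/q=K_p^p$. This completes the proof of Theorem \ref{vector}.

\section{Proof of Corollary \ref{mart}}

We need one more property of the function $U$ of Section 2.

\begin{lemma}\label{convex}
$U$ is convex in $x$.
\end{lemma}
{\bf Proof.} Put $a_1=z'/z$ and $a_2=\psi'/\psi$ on $\Sigma$. By (\ref{grad}), in $\Omega$ we have $U_{xx}=p\Re m$, where
$$m=\frac{(\psi^q)'}{z'}=q\,\frac{\psi^q}{z}\,\frac{a_2}{a_1}.$$
By (\ref{args}) we may take $\arg a_1\in(-\pi,0)$ and $\arg a_2\in(0,\pi)$. Then
$$\beta=q\arg\psi-\arg z+\arg a_2-\arg a_1$$
is a bounded harmonic branch of $\arg m$. We examine it on the open sides. Where $\arg z$ or $\arg\psi$ takes an extreme value, we apply Hopf's lemma.

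On the left side, $\arg a_1=-\pi/2$ and $\arg a_2=\pi/2$. So $\beta=0$.

On the top side, $a_2>0$ and $\Im a_1<0$, so $\beta=-\arg z-\arg a_1$ lies in $(-\pi/2,\pi)$. Also $\Re z'=\psi'>0$, so $\Re m>0$. Hence $|\beta|<\pi/2$.

On the bottom side, $a_1>0$, and differentiating $\Re\psi^q=x^q$ gives $\Re m=qx^{q-1}>0$. Here $\beta=q\arg\psi+\arg a_2$ lies in $(-\pi/2,\pi]$. So again $|\beta|<\pi/2$.

By the maximum principle, $U_{xx}>0$ in $\Omega$. For fixed $y>0$, the function $U_x$ is continuous on $x\ge0$. It increases on each interval contained in $\Omega$, and it equals $px^q$ at all other points. So it is increasing. Since $U$ is even in $x$, and equals $|x|^p-q$ for $y\le0$, the lemma follows. \hfill$\Box$

\medskip
The rest is the usual argument with It\^o's formula, as in \cite{bw,jan}. We may assume that $B=\sup_\tau\|X_\tau\|_p$ is finite. The jumps of $X$ and $Y$ satisfy $\Delta X\,\Delta Y=0$ and $|\Delta Y|\le|\Delta X|$, so $Y$ is continuous. Hence $[X]^c-[Y]$ is nondecreasing, where $[X]^c$ is the continuous part of $[X]$.

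Let $c=K_p^{-p}$. Let $V^\delta$ be the convolution of the function (\ref{defV}) with a smooth radial probability density supported in $|w|\le\delta$. Then $V^\delta$ is subharmonic and convex in $s$, and
$$V(s+it)\le V^\delta(s+it)\le(|s|+\delta)^p-c\,\one_{\{|t|\ge1+\delta\}}.$$
In It\^o's formula for $V^\delta(X+iY)$, the mixed term vanishes, and the jump terms are nonnegative by convexity. The remaining second order terms are half of
$$\int V^\delta_{ss}\,d\big([X]^c-[Y]\big)+\int\big(V^\delta_{ss}+V^\delta_{tt}\big)\,d[Y],$$
which is nondecreasing. So $V^\delta(X+iY)$ is a local submartingale with a nonnegative initial value.

Let $\nu$ be the first time at which $|Y|\ge1+\delta$, and let $\nu_n\uparrow\infty$ be bounded localizing times. Taking expectations at time $\nu\wedge\nu_n$ gives $cP(\nu\le\nu_n)\le(B+\delta)^p$. Letting $n\to\infty$ and then $\delta\to0$, we obtain $cP(\sup_\tau|Y_\tau|>1)\le B^p$. The inequality follows by homogeneity.

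For sharpness, compose the function $G-iy_\eps$ of Step 5 with planar Brownian motion started at $0$ and stopped on $\T$. The real and imaginary parts $X$ and $Y$ satisfy the hypotheses, and $(X_\infty,Y_\infty)$ has the same distribution as $(f,\widetilde f)$. This proves Corollary \ref{mart}.

\begin{thebibliography}{99}
\bibitem{am} N.~H. Asmar and S.~J. Montgomery-Smith, {\em On a weak type $(1,1)$ inequality for a maximal conjugate function}, Studia Math. 125 (1997), 13--21.
\bibitem{ban} R. Ba\~nuelos, {\em The foundational inequalities of D.~L. Burkholder and some of their ramifications}, Illinois J. Math. 54 (2010), 789--868; arXiv:1012.4850.
\bibitem{bhv1} R. Ba\~nuelos, M. Hormozi and A. Volberg, {\em On the sharp weak-type inequality for Riesz transforms}, arXiv:2611.11788.
\bibitem{bhv2} R. Ba\~nuelos, M. Hormozi and A. Volberg, {\em Sharp weak-type $(p,p)$ inequalities for Riesz transforms, $1\le p\le2$}, arXiv:2611.19539.
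\bibitem{bw} R. Ba\~nuelos and G. Wang, {\em Davis's inequality for orthogonal martingales under differential subordination}, Michigan Math. J. 47 (2000), 109--124.
\bibitem{dav} B. Davis, {\em On the weak type $(1,1)$ inequality for conjugate functions}, Proc. Amer. Math. Soc. 44 (1974), 307--311.
\bibitem{go} T. Ga\l\c azka and A. Os\c ekowski, {\em Sharp $L^p\to L^{q,\infty}$ estimates for the Hilbert transform}, J. Math. Soc. Japan 76 (2024), 111--124.
\bibitem{hv} B. Hollenbeck and I.~E. Verbitsky, {\em Best constants for the Riesz projection}, J. Funct. Anal. 175 (2000), 370--392.
\bibitem{jan} P. Janakiraman, {\em Best weak-type $(p,p)$ constants, $1\le p\le2$, for orthogonal harmonic functions and martingales}, Illinois J. Math. 48 (2004), 909--921.
\bibitem{ose} A. Os\c ekowski, {\em Sharp weak type inequalities for Hilbert transform and Riesz projection}, Israel J. Math. 192 (2012), 429--448.
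\bibitem{pol} E.~A. Poletsky, {\em Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part 1 (1991), 163--171.
\bibitem{pom} Ch. Pommerenke, {\em Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{suh} J. Suh, {\em A sharp weak type $(p,p)$ inequality $(p>2)$ for martingale transforms and other subordinate martingales}, Trans. Amer. Math. Soc. 357 (2005), 1545--1564.
\end{thebibliography}
\end{document}
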